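# Rational maps and rational curves from incomplete local conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cui, Gao, Rugh and Tan characterized the Schwarzian derivatives of rational maps by one determinant condition at each pole, and showed that one double pole may be left unchecked. We determine exactly which sets of poles may be left unchecked, and how much must be known at each of them.

We also treat Fuchsian equations of every order $N$ with distinct integer exponents, which correspond to rational curves in $\mathbb P^{N-1}$. Two singular points may be left unchecked if and only if $N-1$ explicit vectors lie outside a permutohedron. Three points may be left unchecked only when $N=2$. Finally, the largest number of individual local conditions that can be omitted is exactly $N^2-1$.

## 1. Introduction

The Schwarzian derivative of a non-constant meromorphic function $f$ is
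$$S_f=\Big(\frac{f''}{f'}\Big)'-\frac12\Big(\frac{f''}{f'}\Big)^2 .$$
It determines its *primitive* $f$ up to post-composition with a Möbius map.

Let $\phi(z)\,dz^2$ be a meromorphic quadratic differential on $\widehat{\mathbb C}$. We use the coordinate $\zeta=z-c$ at $c\in\mathbb C$, and $\zeta=1/z$ at $\infty$. For an integer $d\ge1$, we say that $\phi$ has *degree $d$ at $c$* if it reads
$$\Big(\frac{1-d^2}{2\zeta^2}+\frac{\alpha_1}{\zeta}+\alpha_2+\cdots\Big)d\zeta^2 .$$
The point $c$ is *apparent* if $\phi$ has a meromorphic primitive near $c$. By [CGRT, §2], this amounts to the vanishing of an explicit determinant, polynomial in $\alpha_1,\dots,\alpha_d$. The main theorem of [CGRT] says that $\phi$ has a rational primitive if all its poles but one are apparent and the remaining pole is double.

To ask how much more can be omitted, define a *pattern* to be a list of

- *checked* points $c_1,\dots,c_s$, with integers $d_1,\dots,d_s\ge2$;
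- *exceptional* points $p$, each with an integer *defect* $r_p\ge1$, and with an integer $d_p\ge1$ when $r_p=1$.

Place these points at distinct positions. We say that $\phi$ *fits* the pattern if

- it is holomorphic away from these points;
- it has degree $d_j$ at each $c_j$ and is apparent there;
- it has degree $d_p$ at $p$ when $r_p=1$;
- it has a pole of order at most $r_p$ at $p$ when $r_p\ge2$.

The *type* of the pattern is its list of defects. Set $m=\sum_j(d_j-1)$. Throughout, "generic" means outside a proper algebraic subset.

**Theorem 1.1.** *(a) In each of the following cases, for every position of the points, every $\phi$ that fits the pattern is the Schwarzian derivative of a rational map.*

1. *There is at most one exceptional point, and its defect is at most $3$.*
2. *The type is $(2,1)$, and $d_p>m$ at the point $p$ of defect $1$.*
3. *The type is $(1,1)$, and $d_p+d_q>m$.*
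4. *The type is $(1,1,1)$, the number $d_p+d_q+d_x+m$ is odd, and the sum of any two of $d_p,d_q,d_x$ exceeds the third by more than $m$.*

*(b) Conversely, suppose that a pattern is fitted by the Schwarzian derivative of some rational map and is not in this list. Then for a generic position of the points it is fitted by a $\phi$ with no rational primitive.*

The theorem of [CGRT] is type $(2)$. Type $(3)$ is not new in substance. It belongs to the Nevanlinna–Elfving theory [El], and for simple critical points see [E] and [CW, Appendix A].

The closest later result is due to Eremenko and Tarasov [ET, Lemma 3.2 and the comment after it]. They deduce from a count of Young tableaux that three poles of suitably large degree may be left unchecked. Case 4 gives the exact range (see also Example 7.2). Inequalities related to case 3, for two non-integer angles, appear in [EGT].

We obtain Theorem 1.1 with the help of a classification valid in every order. A *scheme* of order $N\ge2$ is a finite set $C$ of marked points, with integers $e_1(c)<\dots<e_N(c)$ for each $c\in C$. Put $\lambda_k(c)=e_k(c)-k+1$, and write $|\cdot|$ for the sum of the entries of a vector. We require the Fuchs relation
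$$\sum_{c\in C}|\lambda(c)|=-N(N-1).$$
Given distinct positions of the points, an *equation with this scheme* is a Fuchsian equation of order $N$ that is non-singular outside $C$ and has exponents $e_k(c)$ at $c$.

We call an equation *rational* if all its solutions are rational. A basis of solutions then defines a rational curve in $\mathbb P^{N-1}$. A scheme is *realizable* if it has a rational equation for some position.

A point $c$ is *apparent* if no local solution contains a logarithm. This amounts to $\binom N2$ polynomial conditions $\Omega_{ij}(c)=0$, $i<j$, recalled in Section 2. A set $E\subset C$ is *removable* if, for every position, every equation that is apparent on $C\smallsetminus E$ is rational.

For two marked points $p,q$, set
$$a_k=e_k(p),\qquad b_k=-e_{N+1-k}(q),\qquad \Lambda=\sum_{c\ne p,q}\lambda(c).$$
The Fuchs relation reads $|b|-|a|=|\Lambda|$. Let $\Pi$ be the permutohedron of $\Lambda$:
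$$\Pi=\Big\{\mu\in\mathbb R^N:\ |\mu|=|\Lambda|,\ \ \sum_{k\in J}\mu_k\ge\Lambda_1+\dots+\Lambda_{\#J}\ \text{ for all }J\subset\{1,\dots,N\}\Big\}.$$
Let $a^{(i)}$ be $a$ with the entries $a_i$ and $a_{i+1}$ exchanged. We say that $\{p,q\}$ is *separated* if
$$b-a^{(i)}\notin\Pi\qquad\text{for } i=1,\dots,N-1 .$$
Exchanging $p$ and $q$ turns $b-a^{(i)}$ into a permutation of $b-a^{(N-i)}$, so this notion is symmetric.

**Theorem 1.2.** *In a realizable scheme of order $N$, a set $E$ is removable if and only if one of the following holds:*

1. *$E$ has at most one point;*
2. *$E$ is a separated pair;*
3. *$N=2$, and $E$ consists of three pairwise separated points.*

*In every other case, for a generic position, there is a non-rational equation that is apparent on $C\smallsetminus E$.*

The definition of separation is suggested by the formula for tensor product multiplicities in [PRV], although we do not use that formula. The proof that separation is necessary uses the Plücker coordinate formula of Karp and Purbhoo [KP].

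For $N\ge3$ a third point can never be left entirely unchecked, but some of its conditions may be.

**Theorem 1.3.** *(a) Let $p,q,x$ be three marked points, and suppose $e_1(c)=0$ for $c\ne p,q$. Put $\sigma=\Lambda_N-\lambda_N(x)+\lambda_{N-1}(x)$, and assume*
$$a_k+\sigma\le b_k\quad(1\le k\le N),\qquad b_k<a_{k+1}\quad(1\le k<N).\tag{1.1}$$
*Then the scheme is realizable. For every position, the $N^2-1$ conditions*
$$\Omega_{ij}(p)=\Omega_{ij}(q)=0\quad(i<j),\qquad \Omega_{iN}(x)=0\quad(i<N)$$
*follow from the remaining ones.*

*(b) There is no realizable scheme and position for which more than $N^2-1$ of the conditions $\Omega_{ij}(c)=0$ follow from the remaining ones.*

In (a), the exponents away from $p$ and $q$, other than $e_N(x)$, may be prescribed freely. One then takes $e_N(x)$ so large that $|\Lambda|\ge N\sigma$, and chooses $a$ and $b$ accordingly. The conditions that remain are exactly as numerous as the accessory parameters.

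## 2. Local solutions

This section recalls the method of Frobenius. Near a marked point, write the equation as $\mathcal Ly=0$, where
$$\mathcal L=\sum_{l\ge0}\zeta^lP_l\Big(\zeta\frac d{d\zeta}\Big),\qquad P_0(X)=\prod_k(X-e_k).$$
For each $i$ there is a unique series $u_i=\zeta^{e_i}+\cdots$, with no term $\zeta^{e_j}$ for $j>i$, such that $\mathcal Lu_i$ has the form
$$\mathcal Lu_i=\sum_{j>i}\Omega_{ij}\,\zeta^{e_j}.$$
Indeed, the coefficient of $\zeta^l$ in $u_i$ is determined recursively whenever $P_0(l)\neq0$. For fixed exponents, the numbers $\Omega_{ij}$ are polynomials in the coefficients of the $P_l$.

The *order* of a series in $\zeta$ and $\log\zeta$ is the least power of $\zeta$ that occurs in it. Let $V$ be the space of local solutions and $T$ the local monodromy. Let $F^k\subset V$ consist of the solutions of order at least $e_k$, and put $F^{N+1}=0$.

**Lemma 2.1.** *The space $V$ has a basis $y_k=\zeta^{e_k}+(\text{terms of higher order})$, and $(T-1)F^k\subset F^{k+1}$. Moreover, $T=1$ if and only if all $\Omega_{ij}$ vanish, and $(T-1)V\subset F^N$ if and only if $\Omega_{ij}=0$ for all $j<N$.*

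*Proof.* Solving term by term gives formal series
$$g_j=\frac{\zeta^{e_j}\log\zeta}{P_0'(e_j)}+(\text{terms of higher order}),$$
of bounded degree in $\log\zeta$, with $\mathcal Lg_j=\zeta^{e_j}$. The series $y_i=u_i-\sum_{j>i}\Omega_{ij}g_j$ are formal solutions. They converge because the singularity is regular. We have
$$(T-1)y_i=-\sum_{j>i}\Omega_{ij}\,(T-1)g_j,$$
and $(T-1)g_j$ is a solution of order exactly $e_j$. All the assertions follow. ∎

Suppose that a subspace of $V$ has a basis of orders $e_{i_1}<\dots<e_{i_r}$. Then its Wronskian has order
$$e_{i_1}+\dots+e_{i_r}-\binom r2\ \ge\ \lambda_1+\dots+\lambda_r.\tag{2.1}$$

**Normalization.** Given $p$ and $q$, we move them to $0$ and $\infty$, and multiply the solutions by $\prod_{c\ne\infty}(z-c)^{-e_1(c)}$. This affects neither separation nor the properties in Lemma 2.1. We may therefore assume that $e_1(c)=0$ at every finite marked point. Solutions are then holomorphic at finite apparent points. Their orders at $0$ are the $a_k$, and their degrees at $\infty$ are the $b_k$.

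**The case $N=2$.** Let $\phi$ be holomorphic outside $C\ni\infty$ and have degree $d_c$ at each $c\in C$. Suppose $\sum_c(d_c-1)=2D-2$ with $D$ an integer. In $v''+\frac12\phi v=0$, substitute
$$y=v\prod_{c\ne\infty}(z-c)^{(d_c-1)/2}.$$
The resulting equation has exponents $(0,d_c)$ at finite points and degrees $(D-d_\infty,D)$ at infinity. This is a bijection between such $\phi$ and equations with this scheme. The primitives of $\phi$ are the ratios of independent solutions. So the two meanings of "apparent" agree, and the equation is rational exactly when $\phi$ has a rational primitive.

Here $a=(0,d_p)$ and $b=(D-d_q,D)$, so $b-a^{(1)}=(D-d_p-d_q,\,D)$. Hence
$$\{p,q\}\text{ is separated}\iff d_p+d_q>D.\tag{2.2}$$

## 3. Holonomy around two punctures

We keep the normalization of Section 2. From now on, $F^k$ denotes the solutions of order at least $a_k$ at $0$, and $G_k$ the solutions of degree at most $b_k$ at $\infty$, with $G_0=0$. For a permutation $w$, write $a^w=(a_{w(1)},\dots,a_{w(N)})$.

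**Proposition 3.1.** *If $\{0,\infty\}$ is separated, every equation that is apparent at all other marked points is rational.*

*Proof.* The solutions are entire functions of $t=\log z$. The monodromy is generated by the unipotent operator $Ty(t)=y(t+2\pi\mathrm i)$. Since $0$ and $\infty$ are regular singular points, every solution is a finite sum $\sum_lt^lR_l(z)$ with Laurent polynomials $R_l$. Suppose $T\ne1$.

**Step 1. The two flags are not opposite.** Two complete flags have a common adapted basis. So there are a basis $y_1,\dots,y_N$ and a permutation $w$ such that $y_k$ has order $a_{w(k)}$ and degree $b_k$. If $w$ were the identity, Lemma 2.1 would give
$$(T-1)y_k\in F^{k+1}\cap G_{k-1}=0$$
for all $k$. Hence $w\neq\mathrm{id}$.

**Step 2. The vector $b-a^w$ lies in $\Pi$.** Let $J$ be a set of $r$ indices. Write the Wronskian of $(y_k)_{k\in J}$ with respect to $t$ as
$$W=\sum_{l\le l_0}t^lR_l(z),\qquad R_{l_0}\ne0 .$$
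All powers of $z$ in $R_{l_0}$ lie between $\sum_{J}a_{w(k)}$ and $\sum_Jb_k$.

The function $(T-1)^{l_0}W$ is a non-zero constant multiple of $R_{l_0}$. It is also a linear combination of Wronskians of $r$-tuples of solutions. By (2.1), $R_{l_0}$ therefore vanishes to order at least $\lambda_1(c)+\dots+\lambda_r(c)$ at each marked point $c\ne0,\infty$. Counting its zeros in $\mathbb C^*$ gives
$$\sum_{k\in J}\big(b_k-a_{w(k)}\big)\ge\Lambda_1+\dots+\Lambda_r .$$

**Step 3. Reduction to a transposition.** If $w(k)>w(k+1)$, exchange these two values. The number of inversions drops by one. Two entries of $b-a^w$ are replaced by two numbers that lie between them and have the same sum. As $\Pi$ is convex and symmetric, the new vector is still in $\Pi$.

Repeat until one inversion is left. This gives $b-a^{(i)}\in\Pi$ for some $i$, a contradiction. Thus $T=1$, and the solutions are rational. ∎

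## 4. Holonomy around three punctures

In this section we assume (1.1). We consider an equation that is apparent outside $\{0,x,\infty\}$ and satisfies $\Omega_{ij}(x)=0$ for $j<N$.

Let $V$ be the space of solutions at a base point. Choose paths to $0,x,\infty$ so that the corresponding monodromy operators satisfy $T_0T_xT_\infty=1$. Along these paths, transport to $V$ the flags $F^k$ and $G_k$, and a solution $v$ of order $e_N(x)$ at $x$. By Lemma 2.1 the three operators are unipotent, and
$$(T_0-1)F^k\subset F^{k+1},\qquad (T_\infty-1)G_k\subset G_{k-1},\qquad (T_x-1)V\subset\mathbb Cv.\tag{4.1}$$

**Lemma 4.1.** *Let $U\subset V$ be a monodromy-invariant subspace of dimension $r<N$ containing $v$. Let $a_i$ $(i\in I)$ be the orders at $0$ of its elements, and $b_j$ $(j\in J)$ their degrees. Then*
$$\sum_{j\notin J}b_j-\sum_{i\notin I}a_i<(N-r)\,\sigma .$$

*Proof.* The generators have determinant $1$ on $U$. So the Wronskian of $U$ with respect to $\log z$ is single-valued. It is a Laurent polynomial of order $\sum_Ia_i$ and degree $\sum_Jb_j$.

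At the marked points other than $0,x,\infty$, its order is bounded below by (2.1). Since $v\in U$, its order at $x$ is at least
$$e_1+\dots+e_{r-1}+e_N-\binom r2=\lambda_1(x)+\dots+\lambda_{r-1}(x)+\lambda_N(x)+N-r .$$
Counting zeros in $\mathbb C^*$, we obtain
$$\sum_Jb_j-\sum_Ia_i\ \ge\ |\Lambda|-\sum_{c\ne0,x,\infty}\ \sum_{k>r}\lambda_k(c)-\sum_{k=r}^{N-1}\lambda_k(x)+N-r\ \ge\ |\Lambda|-(N-r)(\sigma-1).$$
Subtract this from $|b|-|a|=|\Lambda|$. ∎

The next lemma compares the monodromy with the trivial representation. Its proof adapts the Euler characteristic argument of Scott [Sc] and Katz [K] to flags. The triple (4.1) is a degenerate form of hypergeometric monodromy [BH].

**Lemma 4.2.** *At least one of the following holds.*

*(A) There are monodromy-invariant vectors $y_k\in F^k\cap G_k$, $1\le k\le N$, not all zero, with $\sum_ky_k\in\mathbb Cv$.*

*(B) There are monodromy-invariant linear forms $\eta_1,\dots,\eta_N$ on $V$, not all zero, such that $\eta_k$ vanishes on $F^{k+1}+G_{k-1}$ and $\eta_1(v)=\dots=\eta_N(v)$.*

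*Proof.* Let the operators act componentwise on $H=V^N$. Define subspaces of $H$ by
$$A_0=\prod_kF^k,\quad B_0=\prod_kF^{k+1},\qquad A_\infty=\prod_kG_k,\quad B_\infty=\prod_kG_{k-1},$$
$$A_x=\Big\{(y_k):\sum y_k\in\mathbb Cv\Big\},\qquad B_x=\Big\{(y_k)\in(\mathbb Cv)^N:\sum y_k=0\Big\}.$$
For $c\in\{0,x,\infty\}$ we have $(T_c-1)A_c\subset B_c$ and $\operatorname{codim}A_c=\dim B_c$. So the space
$$Z_c=\{(h,u)\in(H/A_c)\times H:\ u-(T_c-1)h\in B_c\}$$
is well defined and has dimension $2\dim B_c$. The sum $Z=Z_0\oplus Z_x\oplus Z_\infty$ has dimension
$$2\Big(2\binom N2+N-1\Big)=2N^2-2 .$$

Define $\alpha:H\to Z$ and $\beta:Z\to H$ by
$$\alpha(h)=\big(h,(T_c-1)h\big)_c,\qquad \beta\big((h_c,u_c)_c\big)=u_0+T_0u_x+T_0T_xu_\infty .$$
Then $\beta\alpha=T_0T_xT_\infty-1=0$. Since $\dim Z<2\dim H$, either $\alpha$ is not injective or $\beta$ is not surjective.

A non-zero element of $\ker\alpha$ gives (A).

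Otherwise let $\eta=(\eta_k)\ne0$ be a linear form on $H$ that vanishes on the image of $\beta$. The component $u_c$ ranges over $B_c+(T_c-1)H$. Taking $c=0,x,\infty$ in turn, we find that $\eta$ vanishes on $B_c$ and that $\eta T_c=\eta$. This is (B). ∎

**Proposition 4.3.** *The equation is rational.*

*Proof.* **Case (A).** Each $y_k$ is single-valued, hence a polynomial with powers in $[a_k,b_k]$. By (1.1) these intervals are disjoint. So the non-zero $y_k$ are independent, and their sum is a non-zero multiple of $v$. A non-zero $y_k$ has order $a_k$ and degree $b_k$, because no other $a_i$ or $b_j$ lies in its interval.

The span $U$ of the $y_k$ is thus invariant, contains $v$, and has $I=J$. Since $b_k-a_k\ge\sigma$, Lemma 4.1 forces $U=V$. All solutions are polynomials.

**Case (B).** Take $\eta_k\ne0$, and suppose $\eta_k(v)=0$. Then $U=\ker\eta_k$ is an invariant hyperplane containing $v$, $F^{k+1}$ and $G_{k-1}$. The index $i$ missing from $I$ satisfies $i\le k$, and the index $j$ missing from $J$ satisfies $j\ge k$. Hence $b_j-a_i\ge b_k-a_k\ge\sigma$, contrary to Lemma 4.1.

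So $\eta_k(v)\ne0$. From $\eta_k\circ(T_x-1)=0$ and (4.1) we get $T_x=1$, which means that $x$ is apparent. The $i$-th entry of $b-a^{(i)}$ is $b_i-a_{i+1}<0=\Lambda_1$, so $\{0,\infty\}$ is separated. Proposition 3.1 now applies. ∎

## 5. Logarithmic solutions, a global study

We now prove the converse of Proposition 3.1. We first construct an equation whose flags at $0$ and $\infty$ are not opposite. We then show that, for a suitable real position, no rational equation has this property.

The construction passes through non-integer exponents. Such spaces of quasi-polynomials are studied in [MV], and for $N=2$ in [EGT].

**Proposition 5.1.** *Let $w$ be a permutation with $b-a^w\in\Pi$. For every position there is an equation with the given scheme, apparent outside $\{0,\infty\}$, that has for each $k$ a non-zero polynomial solution with powers in $[a_{w(k)},b_k]$.*

*Proof.* Put $\mu=b-a^w$. Its entries are non-negative, since $\Lambda_1=0$. Below, $c$ runs over the marked points other than $0$ and $\infty$.

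**Step 1. Non-integer exponents.** Fix $\theta\in\mathbb C^N$ with $\theta_k-\theta_l\notin\mathbb Z$ for $k\ne l$. Let
$$X=\prod_k\mathbb P\big(\mathbb C[z]_{\le\mu_k}\big).$$
For $P=(P_k)\in X$, the functions $e^{\theta_kt}P_k(e^t)$ are linearly independent. Call their span $V_P$. Its Wronskian in $t$ is $e^{|\theta|t}W_P(e^t)$, where $W_P\ne0$ is a polynomial of degree at most $|\mu|=|\Lambda|$. All elements of $V_P$ solve the constant coefficient equation
$$\prod_{k=1}^N\prod_{l=0}^{\mu_k}\Big(\frac d{dt}-\theta_k-l\Big)\,y=0,\tag{5.1}$$
whose order is $K=|\Lambda|+N$.

Fix a value of $\log c$ for each $c$. Taking the first $K$ Taylor coefficients at $\log c$ is injective on solutions of (5.1). It therefore defines a morphism $g_c:X\to\mathrm{Gr}(N,K)$. This morphism pulls the tautological bundle back to the sum of the bundles $\mathcal O(-1)$ of the factors of $X$.

Let $\Sigma_c\subset\mathrm{Gr}(N,K)$ be the Schubert variety of spaces whose successive vanishing orders are at least $e_1(c),\dots,e_N(c)$. Its class is the Schur polynomial with parts $\lambda_k(c)$, evaluated on the Chern roots of the dual tautological bundle [F]. Thus
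$$g_c^*[\Sigma_c]=s_{\lambda(c)}(\xi_1,\dots,\xi_N),$$
where the $\xi_k$ are the hyperplane classes of the factors.

The integral over $X$ of the product of these classes is the coefficient of $\xi^\mu$ in $\prod_cs_{\lambda(c)}$. This product is $s_\Lambda$ plus a non-negative combination of Schur polynomials. The coefficient of $\xi^\mu$ in $s_\Lambda$ is a Kostka number, and it is positive because $\mu\in\Pi$ [F]. So the product of the classes is non-zero. Each class is supported on $g_c^{-1}(\Sigma_c)$, so these sets have a common point $P$.

For this $P$, the polynomial $W_P$ vanishes to order at least $|\lambda(c)|$ at each $c$. By degree, it is a constant multiple of $\prod_c(z-c)^{|\lambda(c)|}$. It follows that the vanishing orders at $c$ are exactly the $e_k(c)$, that $P_k(0)\ne0$, and that $\deg P_k=\mu_k$.

Hence $V_P$ is the solution space of a Fuchsian equation $L_\theta$, non-singular outside $C$. It has the prescribed exponents at each $c$, orders $\theta_k$ at $0$, and degrees $\theta_k+\mu_k$ at $\infty$.

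**Step 2. Passing to the limit.** Let $\theta\to a^w$ along a sequence. Choose bases of the spaces $V_P$ whose vectors of initial data for (5.1) at $t=0$ are orthonormal. Along a subsequence, these bases converge locally uniformly to $N$ independent entire functions of $t$. So the coefficients of the monic operators $L_\theta$ converge on a disc where the limiting Wronskian has no zero.

These coefficients are rational functions in fixed finite-dimensional spaces (see the proof of Lemma 6.2). The limit $L$ is therefore Fuchsian and has the given scheme. Its solutions are entire in $t$, so it is apparent at each $c$.

Finally, scale each $P_k$ to have norm one and pass to a further subsequence. The limits of $z^{\theta_k}P_k(z)$ are the required solutions of $L$. ∎

For an $N$-dimensional space $V$ of polynomials and $I=(i_1<\dots<i_N)$, let $\Delta_I(V)$ be the Plücker coordinate formed from the coefficients of $z^{i_1},\dots,z^{i_N}$.

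Let $\mathcal X_b$ be the Schubert cell of spaces with degrees $b$, and put $h=|b|-\binom N2$. The Wronskian defines a finite map $\mathrm{Wr}$ from $\mathcal X_b\cong\mathbb C^h$ to the monic polynomials of degree $h$. Let $\kappa(I)$ be the partition with parts $i_k-k+1$, and let $\chi^\kappa$ denote the irreducible characters of the symmetric groups. We use the following result.

**Theorem 5.2** (Karp–Purbhoo [KP, Theorems 1.1 and 1.3], building on work of Mukhin, Tarasov and Varchenko). *Let $g=\prod_{l=1}^h(z+z_l)$. On the irreducible $\mathfrak S_h$-module of shape $\kappa(b)$, the operators*
$$\beta_I=\sum_{\substack{Y\subset\{1,\dots,h\}\\ \#Y=|\kappa(I)|}}\ \Big(\prod_{l\notin Y}z_l\Big)\sum_{\pi\in\mathfrak S_Y}\chi^{\kappa(I)}(\pi)\,\pi$$
*commute. Their joint generalized eigenspaces correspond bijectively to the points of $\mathrm{Wr}^{-1}(g)$. The dimension of such a space is the multiplicity of the point. The eigenvalues are the Plücker coordinates of the point in the basis $z^j/j!$.*

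Karp and Purbhoo deduce that, when all $z_l>0$, every coordinate $\Delta_I$ with $i_k\le b_k$ is non-zero. We need a version that allows roots at the origin.

**Proposition 5.3.** *Let $V\in\mathcal X_b$ have orders $a$ at $0$, and suppose that all non-zero roots of $\mathrm{Wr}(V)$ are negative real numbers. Then $\Delta_I(V)\ne0$ whenever $a_k\le i_k\le b_k$ for all $k$.*

*Proof.* Let $R$ be the Richardson variety of spaces with orders at least $a$ and degrees at most $b$. It is irreducible of dimension $\rho=|b|-|a|$ [R]. It contains the span of the $z^{i_k}$, so $\Delta_I$ does not vanish identically on $R$. If $\rho=0$ we are done, so let $\rho>0$.

For $\mathbf z\in\mathbb R_{>0}^\rho$ put
$$g_{\mathbf z}=z^{h-\rho}\prod_{l\le\rho}(z+z_l).$$
Each inner sum in $\beta_I$ is a positive multiple of an orthogonal projection, for an invariant Hermitian product. So for $g=g_{\mathbf z}$ the operator $\beta_I$ is positive semidefinite. Its kernel is the intersection of the kernels of the projections that occur with non-zero coefficient. This kernel does not depend on $\mathbf z$.

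By Theorem 5.2, the rank of $\beta_I$ is the number of points of $\mathrm{Wr}^{-1}(g_{\mathbf z})$ with $\Delta_I\ne0$, counted with multiplicity. This number is therefore independent of $\mathbf z$.

Let $\mathrm{Wr}(V)=g_{\mathbf z^0}$, and suppose $\Delta_I(V)=0$. When $\mathbf z$ moves slightly from $\mathbf z^0$, the points of the fibre with $\Delta_I\ne0$ keep this property and their total multiplicity. They thus account for all such points of the new fibre. Hence $\Delta_I$ vanishes at every point of $\mathrm{Wr}^{-1}(g_{\mathbf z})$ near $V$.

Let $\mathcal P\cong\mathbb C^\rho$ be the space of monic polynomials of degree $h$ divisible by $z^{h-\rho}$. The map $\mathrm{Wr}:R\cap\mathcal X_b\to\mathcal P$ has finite fibres, and its source has pure dimension $\rho$, so it is open. Therefore, for each real $\mathbf z$ near $\mathbf z^0$, some point of $R$ near $V$ lies over $g_{\mathbf z}$. At that point $\Delta_I=0$.

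These $g_{\mathbf z}$ are Zariski dense in $\mathcal P$. But $R\cap\{\Delta_I=0\}$ has dimension less than $\rho$, a contradiction. ∎

**Corollary 5.4.** *Suppose that the scheme is realizable and that $\{0,\infty\}$ is not separated. Then a non-rational equation, apparent outside $\{0,\infty\}$, exists for a generic position. It also exists whenever all the other marked points are negative real numbers.*

*Proof.* Realizability gives $a_k\le b_k$, since $F^k\cap G_k\ne0$ in a space of polynomials. Choose $i$ with $b-a^{(i)}\in\Pi$, and set
$$I=(a_1,\dots,a_i,b_{i+1},\dots,b_N).$$
Proposition 5.1 gives an equation with a non-zero polynomial solution whose powers lie in $[a_{i+1},b_i]$. None of these powers belongs to $I$.

If this equation is rational, its solution space lies in $R\cap\{\Delta_I=0\}$. Its Wronskian
$$z^{|a|-\binom N2}\prod_{c\ne0,\infty}(z-c)^{|\lambda(c)|}$$
then lies in the image of this projective variety, which is a closed algebraic condition on the position.

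Any space in $R$ with this Wronskian has orders exactly $a$ and degrees exactly $b$. By Proposition 5.3, the condition fails when all the $c$ are negative. So it also fails generically. ∎

**Example 5.5.** Take $N=3$, $a=(0,1,3)$, $b=(1,2,4)$, and exponents $(0,2,4)$ at $z=1$. Then $\Lambda=(0,1,2)$ and $b-a^{(1)}=(0,2,1)\in\Pi$. The spaces
$$\langle\,5-8z,\ \ 2z-5z^2,\ \ 4z^3-z^4\,\rangle,\qquad \langle\,z,\ \ 2+5z\log z-3z^2,\ \ 3z^3-2z^4\,\rangle$$
both have this scheme and are apparent at $1$. Only the first is rational.

## 6. Counting

We need two known facts.

**Lemma 6.1** (Eisenbud–Harris). *For every position, a realizable scheme has a finite and non-zero number of rational equations.*

*Proof.* After normalization, rational equations correspond to spaces of polynomials with prescribed orders at the marked points. The corresponding Schubert varieties are taken with respect to osculating flags. By the Fuchs relation, their codimensions add up to the dimension of the Grassmannian. The degree of the Wronskian shows that every point of their intersection has exactly the prescribed orders and no other singularity.

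By [EH, Theorem 2.3], Schubert varieties for osculating flags at distinct points intersect in the expected dimension. So the intersection is finite. It is non-empty exactly when the intersection number is non-zero, and that number does not depend on the position. ∎

**Lemma 6.2.** *With $n\ge3$ marked points in a fixed position, the equations with a given scheme form an affine space of dimension $n\binom N2-(N^2-1)$.*

*Proof.* Put one marked point at $\infty$, and let $A=\prod_{c\neq\infty}(z-c)$. A Fuchsian equation has the form
$$y^{(N)}+\sum_{k=1}^N\frac{Q_k}{A^k}\,y^{(N-k)}=0,\qquad \deg Q_k\le k(n-2).$$
The exponents prescribe the values of $Q_k$ at the $n-1$ roots of $A$, and its coefficient of $z^{k(n-2)}$. This determines $Q_1$, consistently by the Fuchs relation. For each $k\ge2$ it leaves $(k-1)(n-2)-1$ parameters. The total is $(n-2)\binom N2-(N-1)$, as claimed. ∎

**Proof of Theorem 1.3.** (a) The omitted conditions hold by Proposition 4.3. Since $b_k-a_k\ge\sigma\ge\Lambda_{N-1}$ for all $k$, we have $b-a\in\Pi$. Proposition 5.1 with $w=\mathrm{id}$ gives an equation that is apparent outside $\{p,q\}$. It is rational by Proposition 4.3, so the scheme is realizable.

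(b) If more than $N^2-1$ conditions are omitted, then $n\ge3$. By Lemma 6.2, the remaining polynomial conditions are fewer than the parameters. By Lemma 6.1 they have a common zero, so their zero set has positive dimension. Only finitely many of its points are rational equations. ∎

**Proof of Theorem 1.2.** In case 1 the monodromy is trivial, and a Fuchsian equation with trivial monodromy is rational. Case 2 is Proposition 3.1.

In case 3, write $E=\{p,q,x\}$. Then $\sigma=2D+1-d_p-d_q-d_x$, and the three inequalities (1.1) become
$$d_p+d_x>D,\qquad d_q+d_x>D,\qquad d_p+d_q>D .$$
They hold by (2.2), so Theorem 1.3(a) applies.

Now let $E$ be outside the list. If $E$ contains a pair that is not separated, apply Corollary 5.4. Otherwise, either $N\ge3$ and $\#E\ge3$, or $N=2$ and $\#E\ge4$. In both cases $\#E\cdot\binom N2>N^2-1$, and Theorem 1.3(b) applies. ∎

## 7. Schwarzian derivatives of rational maps

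It remains to treat poles whose leading coefficient is not prescribed. We start with an algebraic proof of the statement on one exceptional pole.

**Lemma 7.1.** *Suppose that all finite poles $c_1,\dots,c_s$ of $\phi\,dz^2$ are apparent, and that $\infty$ is a pole of order at most $3$. Then $\phi$ has a rational primitive.*

*Proof.* Put $W=\prod(z-c_j)^{d_j-1}$ and $A=\prod(z-c_j)$. The substitution $y=v\sqrt W$ turns $v''+\frac12\phi v=0$ into
$$Ly:=y''-\frac{W'}{W}y'+Qy=0,\qquad Q=\frac\phi2+\frac34\Big(\frac{W'}W\Big)^2-\frac{W''}{2W}.$$
The function $Q$ has at most simple poles, and $Q=O(1/z)$ at infinity. So $u\mapsto A\cdot Lu$ maps polynomials of degree at most $l$ to polynomials of degree at most $l+s-1$.

Near $c_j$ there is a holomorphic solution $y_j$ with $y_j(c_j)\ne0$, and
$$\frac{y_j\,Lu}{W}=\Big(\frac{y_ju'-y_j'u}{W}\Big)' .$$
Hence every polynomial $g=A\cdot Lu$ satisfies
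$$\operatorname{Res}_{c_j}\frac{y_j\,g}{AW}=0,\qquad j=1,\dots,s.$$
These are non-trivial conditions on jets of $g$ at distinct points, so they are independent for large $l$. The image of the map then has dimension at most $l$, while its source has dimension $l+1$. So $L$ has a non-zero polynomial solution $y$.

There is a primitive $f$ of $\phi$ with $f'=W/y^2$. It is meromorphic on $\mathbb C$, because all finite poles are apparent. Its derivative is rational, so $f$ is rational. ∎

**Proof of Theorem 1.1.** (a) Case 1 is Lemma 7.1.

In cases 2 and 3, place a point $p$ of defect $1$ at $0$, and the other exceptional point $q$ at $\infty$. The holonomy is generated by the loop around $0$, which acts as the identity or as a parabolic map [CGRT, §3]. If it is the identity, then $0$ is apparent and Lemma 7.1 applies.

Otherwise choose a primitive $f$ on which this loop acts as a non-zero translation. Then $f'$ is single-valued. Moreover $1/f'$ is the square of a solution of the Fuchsian equation $v''+\frac12\phi v=0$, so $f'$ is rational.

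The form $df$ has non-zero residues at $0$ and $\infty$. Its poles there have orders $\delta_0+1$ and $\delta_\infty+1$, with $\delta_0,\delta_\infty\ge0$. A pole of order $\delta+1$ gives $S_f$ the leading coefficient $(1-\delta^2)/2$. Hence $\delta_0=d_p$, and in case 3 also $\delta_\infty=d_q$.

The zeros of $df$ lie among the $c_j$ and have total multiplicity at most $m$. Since the divisor of $df$ has degree $-2$, we get $\delta_0+\delta_\infty\le m$. This contradicts the hypothesis.

In case 4, the number $D=(m+d_p+d_q+d_x-1)/2$ is an integer, and
$$d_p+d_q>D\iff d_p+d_q-d_x>m.\tag{7.1}$$
The same holds for the other two pairs. As in the proof of Theorem 1.2, these inequalities are (1.1), and Theorem 1.3(a) applies.

(b) Suppose first that $\sum r_p\ge4$. By Lemma 6.1, for every position some rational map $f$ has $S_f$ fitting the pattern. Add to $S_f$ the quadratic differentials with at most simple poles at the $c_j$, poles of order at most $r_p$ at the exceptional points, and no other poles. This gives an affine space of dimension $s+\sum r_p-3>s$.

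The $s$ determinant conditions define a non-empty algebraic subset of this space. It has positive dimension, so it is uncountable. By Lemma 6.1, only countably many of its points are Schwarzian derivatives of rational maps.

Three types remain.

*Type $(2,1)$ with $d_p\le m$.* Put $p=0$ and $q=\infty$, and define $f$ by
$$f'=z^{-d_p-1}\prod_j(z-c_j)^{d_j-1}.$$
Then $S_f$ fits the pattern. The residue of $f'$ at $0$ is a polynomial in the $c_j$, and it is positive when they are all negative. So $f$ is multivalued for a generic position.

*Type $(1,1)$ with $d_p+d_q\le m$.* The degree $D$ of the given rational map satisfies $2D=m+d_p+d_q$. By (2.2) the pair $\{p,q\}$ is not separated, and Corollary 5.4 applies.

*Type $(1,1,1)$.* The parity condition holds by the Riemann–Hurwitz formula, so one of the inequalities fails. By (7.1) and (2.2), some pair of exceptional points is not separated. Corollary 5.4 applies again. ∎

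**Example 7.2.** For maps of degree $D$ with only simple critical points, (2.2) shows that three of the four determinants may be omitted when $D=3$. For $D\ge4$ and a generic position, no two may be omitted.

Large degrees alone do not allow three determinants to be omitted. Take
$$f'=\frac{z-c}{z^{d+1}(z-1)^{d+1}}.$$
Then $S_f$ has degrees $d,d,2d$ at $0,1,\infty$, and an apparent pole of degree $2$ at $c$. For generic $c$ the residue of $f'$ at $0$ is non-zero, however large $d$ is.

For $d\ge2$ these degrees satisfy the two inequalities stated in [ET, Lemma 3.2], which should therefore be supplemented as in case 4 of Theorem 1.1. This does not affect the use made of that lemma in [ET].

## 8. Problems for further study

Theorem 1.2 settles the omission of whole points, and Theorem 1.3 gives the maximal number of single conditions that can be omitted. For $N\ge3$ we have not shown that (1.1) is necessary for the conclusion of Theorem 1.3(a). More generally, one may ask for a list of all the subsets of the conditions $\Omega_{ij}(c)=0$ that can be omitted. The proof of Lemma 4.2 suggests a relation with rigid local systems beyond the hypergeometric ones.

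Separation also makes sense for any simple Lie algebra, with weight polytopes in place of $\Pi$ and simple reflections in place of transpositions. It is natural to ask whether it characterizes removable pairs for opers of other types. The method used here would require a substitute for Proposition 5.3.

## References

[BH] F. Beukers, G. Heckman, Monodromy for the hypergeometric function ${}_nF_{n-1}$, *Invent. Math.* 95 (1989), 325–354.

[CGRT] G. Cui, Y. Gao, H. H. Rugh, L. Tan, Rational maps as Schwarzian primitives, *Sci. China Math.* 59 (2016), 1267–1284.

[CW] M. Chen, H. Wu, Quasi-exponentials and semi-classical limits for the chordal BPZ system, arXiv:2609.38192.

[E] A. Eremenko, Schwarzian derivatives of rational functions, unpublished note, 2012.

[EGT] A. Eremenko, A. Gabrielov, V. Tarasov, Metrics with conic singularities and spherical polygons, *Illinois J. Math.* 58 (2014), 739–755.

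[EH] D. Eisenbud, J. Harris, Divisors on general curves and cuspidal rational curves, *Invent. Math.* 74 (1983), 371–418.

[El] G. Elfving, Über eine Klasse von Riemannschen Flächen und ihre Uniformisierung, *Acta Soc. Sci. Fenn.* (N.S.) 2 (1934), no. 3.

[ET] A. Eremenko, V. Tarasov, Fuchsian equations with three non-apparent singularities, *SIGMA* 14 (2018), 058.

[F] W. Fulton, *Young Tableaux*, Cambridge University Press, 1997.

[K] N. M. Katz, *Rigid Local Systems*, Princeton University Press, 1996.

[KP] S. N. Karp, K. Purbhoo, Universal Plücker coordinates for the Wronski map and positivity in real Schubert calculus, arXiv:2309.04645.

[MV] E. Mukhin, A. Varchenko, Quasi-polynomials and the Bethe Ansatz, *Geom. Topol. Monogr.* 13 (2008), 385–420.

[PRV] K. R. Parthasarathy, R. Ranga Rao, V. S. Varadarajan, Representations of complex semi-simple Lie groups and Lie algebras, *Ann. of Math.* 85 (1967), 383–429.

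[R] R. W. Richardson, Intersections of double cosets in algebraic groups, *Indag. Math.* 3 (1992), 69–77.

[Sc] L. L. Scott, Matrices and cohomology, *Ann. of Math.* 105 (1977), 473–492.
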